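# Short Proofs for the Axiomatizability of Impossible Futures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Fokkink and van Glabbeek showed that, over finite sequential processes, the impossible futures preorder has a finite, sound, ground-complete axiomatization, that its equivalence has none, and that the preorder has a finite basis exactly when the alphabet is infinite. This paper gives a shorter, self-contained proof, for both the concrete and the weak semantics. Completeness follows from one induction on depth, whose step is a four-line calculation. It needs no saturation and applies to open terms, so that inverted substitutions are not needed either. All negative results follow from one invariant, with or without the hidden action, and with no separate argument for a singleton alphabet.

## 1. Introduction

A behavioral semantics determines when two states of a labeled transition system are to be identified, or when one refines the other; see [Gla01] for a survey. In *impossible futures* semantics [Vog92, VM01], an observation consists of a trace together with a set of traces that cannot be performed afterwards.

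Axiomatizations of such semantics are usually studied over the process algebra BCCSP, which has inaction, choice and action prefixing. For *weak*, as opposed to *concrete*, semantics one uses BCCS, which adds the hidden action $\tau$. An axiomatization is *ground-complete* if it derives all valid closed (in)equations. A sound axiomatization that also derives the valid open ones is a *basis*.

Voorhoeve and Mauw [VM01] gave a finite basis for the weak impossible futures preorder over an infinite alphabet. Building on [CF08, CFG09], Chen, Fokkink and van Glabbeek [CFG15] obtained the following classification. Over an infinite alphabet, a scheme parametrized by action names counts as one axiom.

**Main Theorem** ([CFG15]). *For BCCSP modulo concrete impossible futures semantics, and for BCCS modulo weak impossible futures semantics:*

- *(a) the preorder has a finite, sound, ground-complete axiomatization;*
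- *(b) the equivalence has no such axiomatization;*
- *(c) if the alphabet is infinite, the axiomatization in (a) is a basis;*
- *(d) if the alphabet is finite, the preorder has no finite basis.*

The simplest earlier proofs known to me are those of [CF08, CFG15]. The present paper proves the theorem with the same axioms, and simplifies the argument as follows.

1. The concrete case of (a) is proved by a direct induction (Thm. 4.1). The earlier proof saturates the right-hand term recursively, attaches an auxiliary term to each of its traces, and builds a "semi-saturated" term along every completed path of the left-hand term. None of these constructions is needed. It suffices to apply the induction hypothesis to $t\preccurlyeq u+t$ whenever the traces of $u$ are traces of $t$.

2. The same induction covers open terms. This gives (c) in a few lines, without the inequational version of Groote's inverted substitutions [Gro90] developed in [CFG15].

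3. Parts (b) and (d) follow from a single proposition (Prop. 4.7). In [CFG15] they take three separate inductions on derivations, supported by seven lemmas, and each argument must be repeated for the concrete semantics.

4. The weak cases of (a) and (c) are obtained through the concrete-to-weak transformation of [CFG15]. It is reproved here in its general form (Thm. 3.1), on the same plan but more briefly.

The negative results use the proof-theoretic technique surveyed in [AFIL05], and two families of laws due to Chen and Fokkink [CF08]. Reading variables as actions, and the test substitutions in Lems. 4.5 and 4.6, are adapted from [CFG15, Sects. 5.3 and 6.3]. The saving comes from sorting rewrite steps by their position. A step near the root is absorbed, together with its context, into a valid inequation of small depth. A step further down cannot disturb the invariant.

Sect. 2 fixes notation and Sect. 3 treats the transformation. Parts (a) and (b) are proved in Sect. 4, and parts (c) and (d) in Sect. 5. Sect. 6 concludes.

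## 2. Preliminaries

### 2.1. Process algebras BCCS and BCCSP

Fix a nonempty, countable alphabet $A$ of visible actions $a,b$, a hidden action $\tau\notin A$, and a set $V=\{x_1,x_2,\dots\}$ of variables, ranged over by $x,y,z$. Let $\alpha$ range over $A\cup\{\tau\}$. The BCCS terms are given by
$$t::=\mathbf 0\mid x\mid \alpha t\mid t+t .$$
The BCCSP terms are the $\tau$-free ones. Closed terms are denoted by $p,q$. We write $\mathit{var}(t)$ for the set of variables in $t$, and $\mathit{depth}(t)$ for the largest number of nested *visible* prefixes in $t$.

A summand $\alpha t'$ of $t$ gives a transition $t\xrightarrow{\alpha}t'$, and a summand $x$ gives a transition $t\xrightarrow{x}\mathbf 0$. Write $t\overset{w}{\Longrightarrow}t'$ if there is a *nonempty* path from $t$ to $t'$ whose labels, with $\tau$ deleted, spell $w$. Then $t'$ is a *$w$-derivative* of $t$. The traces and completed traces of $t$ are
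$$
\begin{aligned}
\mathcal T(t)&=\{\varepsilon\}\cup\{w\mid t\text{ has a $w$-derivative}\},\\
\mathcal{CT}(t)&=\{w\mid t\text{ has a $w$-derivative without transitions}\}.
\end{aligned}
$$
A trace may end in a variable, and with this convention $\mathcal{CT}(\mathbf 0)=\emptyset$.

For a substitution $\sigma$, a path of $\sigma(t)$ either stays in $t$ or enters a substituted term. That is, $\sigma(t)\overset{w}{\Longrightarrow}s$ holds iff one of the following does:

- **(P1)** $w\in A^*$, $t\overset{w}{\Longrightarrow}t'$ and $s=\sigma(t')$, for some $t'$;
- **(P2)** $w=w_1w_2$, $w_1y\in\mathcal{CT}(t)$ and $\sigma(y)\overset{w_2}{\Longrightarrow}s$, for some $w_1,w_2$ and variable $y$.

### 2.2. Impossible futures semantics

**Definition 2.1.** A pair $(w,X)$ with $w\in A^*$ and $X\subseteq A^*$ is an *impossible future* of $p$ if a possibly empty path with visible labels $w$ leads from $p$ to some $p'$ with $\mathcal T(p')\cap X=\emptyset$. Write $p\precsim q$ if

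- every impossible future of $p$ is one of $q$,
- $\mathcal T(p)=\mathcal T(q)$, and
- $q$ has a $\tau$-transition whenever $p$ has one.

Write $p\simeq q$ if $p\precsim q$ and $q\precsim p$.

This is the weak preorder $\precsim_{\rm WIF}$ of [CFG15]. On $\tau$-free terms the first condition implies the other two: consider the pairs $(w,\emptyset)$ and $(\varepsilon,A^*\setminus\mathcal T(p))$. So on BCCSP it is the concrete preorder $\precsim_{\rm IF}$.

For arbitrary terms, write $t\trianglelefteq u$ if $\mathcal T(t)=\mathcal T(u)$ and every $w$-derivative $t'$ of $t$ is *matched* by a $w$-derivative $u'$ of $u$, meaning that $\mathcal T(u')\subseteq\mathcal T(t')$.

**Lemma 2.2.** *For closed terms, $p\precsim q$ iff $p\trianglelefteq q$.*

*Proof.* Taking $X=A^*\setminus\mathcal T(p')$ shows that inclusion of impossible futures is the matching condition with empty paths allowed on both sides.

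Let $p\precsim q$. If a derivative of $p$ is matched by the empty path of $q$, then $p$ has a $\tau$-transition. Hence $q\xrightarrow{\tau}q'$ for some $q'$, and $q'$ is a match too, as $\mathcal T(q')\subseteq\mathcal T(q)$.

Conversely, let $p\trianglelefteq q$. The empty paths match because $\mathcal T(p)=\mathcal T(q)$. A $\tau$-transition of $p$ is matched by a nonempty $\tau$-path of $q$. ∎

The derivatives of $p+q$ are those of $p$ and of $q$. The derivatives of $\alpha p$ are $p$ and its derivatives. So by Lem. 2.2, $\precsim$ is a precongruence.

For open terms, $t\precsim u$ means that $\rho(t)\precsim\rho(u)$ for all closed substitutions $\rho$ of the language under consideration. Other relations on closed terms are extended likewise. In contrast, $\trianglelefteq$ is defined directly on open terms.

### 2.3. Axiomatization

Every axiomatization contains the axioms A1-4:
$$x+y\approx y+x,\qquad (x+y)+z\approx x+(y+z),\qquad x+x\approx x,\qquad x+\mathbf 0\approx x .$$
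They are used tacitly in calculations. An equation stands for two inequations, so equational axiomatizations are a special case of inequational ones.

An *$E$-step* replaces $C[\sigma(t)]$ by $C[\sigma(u)]$, where $t\preccurlyeq u$ is in $E$, $\sigma$ is a substitution, and $C$ is a context with one hole. As usual, $E\vdash v\preccurlyeq v'$ iff a finite chain of $E$-steps leads from $v$ to $v'$.

Modulo a given preorder, $E$ is *sound* if it derives only valid inequations, and *ground-complete* if it derives all valid closed ones. It is *$\omega$-complete* if it derives an inequation whenever it derives all closed instances. A basis is thus a sound, ground-complete, $\omega$-complete axiomatization.

## 3. From Concrete to Weak Semantics

### 3.1. The transformation

The transformation of [CFG15] uses the following axioms.
$$
\begin{array}{llcll}
\text{WIF1}& \alpha(\tau x+\tau y)\approx\alpha x+\alpha y &\qquad& \text{W1}& x\preccurlyeq\tau x\\
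\text{WIF2}& \tau x+y\approx\tau x+\tau(x+y) && \text{W2}& \tau x\preccurlyeq x
\end{array}
$$
For a $\tau$-free term $t$, let $\iota(t)$ result from replacing each summand $at'$ by $\tau t'$, for all $a\in A$. An axiom $t\preccurlyeq u$ is *safe* if no variable is a summand of $t+u$ and also occurs under a prefix in $t+u$.

Given a precongruence $\sqsubseteq$ for BCCS and a $\tau$-free axiomatization $E$, let $\mathcal A(E)$ consist of:

- $E$, $\iota(E)$ and WIF1-2;
- W1, if $p\sqsubseteq q$ for some $p,q$ of which only $q$ has a $\tau$-transition;
- W2, if $p\sqsubseteq q$ for some $p,q$ of which only $p$ has a $\tau$-transition.

**Theorem 3.1.** *Let A1-4 and WIF1-2 be sound modulo $\sqsubseteq$. Let $E$ consist of safe axioms and be ground-complete for BCCSP modulo the restriction of $\sqsubseteq$. Then $\mathcal A(E)$ is ground-complete for BCCS modulo $\sqsubseteq$.*

*If $E$ is also $\omega$-complete for BCCSP, then $\mathcal A(E)$ derives every valid open inequation. In particular it is then $\omega$-complete whenever it is sound.*

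This includes the version for equivalences. If $\sqsubseteq$ is symmetric, then W1 and W2 are present together or not at all, so an equational $E$ yields an equational $\mathcal A(E)$.

### 3.2. Correctness of the transformation

A *$\tau$-sum* is a nonempty sum $\sum_i\tau t_i$ in which all $t_i$ are $\tau$-free.

**Lemma 3.2.** *A1-4+WIF1-2 derives, for $n\ge1$,*
$$\alpha(\tau t_1+\dots+\tau t_n)\approx\alpha t_1+\dots+\alpha t_n.\tag{1}$$
*It equates every term to a $\tau$-free term or a $\tau$-sum with the same variables.*

*Proof.* For (1), use induction on $n$. The case $n=1$ is WIF1 with $x=y$. For $n>1$, put $s=\tau t_2+\dots+\tau t_n$. By induction $s\approx\tau s$, so $\alpha(\tau t_1+s)\approx\alpha t_1+\alpha s$ by WIF1. Now apply induction to $\alpha s$.

The second claim is proved by structural induction. The terms $\mathbf 0$ and $x$ are $\tau$-free. Prefixing a term of either kind gives a term of one of the two kinds, by (1). Each kind is closed under $+$. Finally, a $\tau$-sum plus a $\tau$-free term becomes a $\tau$-sum by WIF2. ∎

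*Proof of Thm. 3.1.* First, $\iota$ turns an $E$-step between $\tau$-free terms into an $\mathcal A(E)$-step. A step under a prefix remains an $E$-step. For any other step, with axiom $v\preccurlyeq v'$ and substitution $\sigma$, put $\sigma'(x)=\iota(\sigma(x))$ if $x$ is a summand of $v+v'$, and $\sigma'(x)=\sigma(x)$ otherwise. Safety gives $\iota(\sigma(v))=\sigma'(\iota(v))$, summand by summand, and likewise for $v'$. So the result is an $\iota(E)$-step.

Now let $t\sqsubseteq u$, where the terms are closed or $E$ is $\omega$-complete. By Lem. 3.2 we may assume that each of them is $\tau$-free or a $\tau$-sum. If both are $\tau$-free, then $E\vdash t\preccurlyeq u$.

Otherwise, write $t=\sum_i\tau t_i$ if $t$ is a $\tau$-sum, and let $t$ be the only $t_i$ if it is $\tau$-free. Define the $u_j$ likewise. For $a\in A$ we have $at\sqsubseteq au$, so $\sum_i at_i\sqsubseteq\sum_j au_j$ by (1). This inequation is $\tau$-free, hence derivable from $E$ within BCCSP. Applying $\iota$ to the chain gives
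$$\mathcal A(E)\vdash\sum_i\tau t_i\preccurlyeq\sum_j\tau u_j .$$
If both $t$ and $u$ are $\tau$-sums, we are done. If $t$ is $\tau$-free, then substituting $\mathbf 0$ for all variables in $t\sqsubseteq u$ shows that W1 is present, and $t\preccurlyeq\tau t\preccurlyeq u$. If $u$ is $\tau$-free, then likewise W2 is present, and $t\preccurlyeq\tau u\preccurlyeq u$. ∎

**Remark 3.3.** The two soundness provisos in Thm. 3.1 are tacit in [CFG15]. The proof there uses the soundness of WIF1-2, and what it establishes is the derivability of valid inequations. Neither proviso can be dropped.

For the first, take $E=$ A1-4 and bisimilarity after renaming $\tau$ to $a$. Then $\tau\mathbf 0\approx a\mathbf 0$ is valid, but $\mathcal A(E)$-steps preserve $\mathcal T$.

For the second, take $A=\{a\}$ and the congruence $\mathcal{CT}(p)=\mathcal{CT}(q)$. Let $E$ be Groote's basis for completed trace equivalence [Gro90], which is safe. Since $\tau a\mathbf 0$ and $a\mathbf 0$ are congruent, $\mathcal A(E)$ derives $\tau x\approx x$, and then $a(x+y)\approx ax+ay$. Hence it derives all closed instances of $x+ax\approx ax$. It does not derive this equation, again because its steps preserve $\mathcal T$.

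## 4. Ground-Completeness

### 4.1. The concrete preorder

The axioms, from [CF08], are A1-4 and
$$
\begin{array}{lrcl}
\text{IF1}\quad& a(x+y)&\preccurlyeq& ax+ay\\
\text{IF2}& ax+a(y+z)&\approx& a(x+y)+ax+a(y+z).
\end{array}
$$

**Theorem 4.1.** *A1-4+IF1-2 is sound modulo $\precsim$, and it derives $t\preccurlyeq u$ for all BCCSP terms, open or closed, with $t\trianglelefteq u$. In particular, it is ground-complete for BCCSP modulo $\precsim$.*

Soundness follows from Lem. 2.2. In a closed instance of an axiom, both sides have the same traces. Every derivative that needs a match occurs on the other side as well, except for the instance of $x+y$ in IF1-2, which is matched by the instance of $x$.

The idea for completeness is to enlarge each $a$-derivative of $t$ by its match in $u$. It then lies between that match and the sum of all $a$-derivatives of $t$, so IF2 removes it.

**Example 4.2.** Saturation is motivated in [CFG15] by the terms $p=a(a\mathbf 0+a^2\mathbf 0)+a^4\mathbf 0$ and $q=a(a\mathbf 0+a^3\mathbf 0)+a^3\mathbf 0$. In both, the $a$-derivatives add up to $s=a\mathbf 0+a^2\mathbf 0+a^3\mathbf 0$. Both $a$-derivatives of $p$ are matched by $a^2\mathbf 0$. Given the shallower inequation $a^3\mathbf 0\preccurlyeq a^2\mathbf 0+a^3\mathbf 0$, we derive
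$$p\approx p+as\preccurlyeq a(a^2\mathbf 0+a\mathbf 0)+a(a^2\mathbf 0+a^3\mathbf 0)+q+as\approx q+as\preccurlyeq q .$$

*Proof of Thm. 4.1.* Let $t\trianglelefteq u$, and use induction on $\mathit{depth}(t)$. Since $\mathcal T(t)=\mathcal T(u)$, the terms have the same variable summands and the same initial actions. So it suffices to derive $P\preccurlyeq Q$ for each initial action $a$, where
$$P=\sum_{i\in I}at_i\qquad\text{and}\qquad Q=\sum_{j\in J}au_j$$
collect the $a$-summands of $t$ and $u$. Both sums are nonempty. Put $s=\sum_{i\in I}t_i$. The terms $s$ and $t_i$ have smaller depth than $t$, and we use the induction hypothesis for each of them.

For $w\ne\varepsilon$, the $w$-derivatives of $s$ are the $aw$-derivatives of $t$, and those of $\sum_ju_j$ are the $aw$-derivatives of $u$. Hence $s\trianglelefteq\sum_ju_j$. By induction and repeated use of IF1,
$$as\preccurlyeq a\Big(\sum_{j\in J}u_j\Big)\preccurlyeq Q.\tag{2}$$

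Each $t_i$ has a match $u_{j(i)}$. Adding it to $t_i$ adds no traces and removes no derivatives, so $t_i\trianglelefteq u_{j(i)}+t_i$. By induction,
$$t_i\preccurlyeq u_{j(i)}+t_i.\tag{3}$$

Therefore
$$
\begin{aligned}
P&\approx P+as+as&&\text{(IF2 with $z=\mathbf 0$, repeatedly, and A3)}\\
&\preccurlyeq\sum_{i\in I}a(u_{j(i)}+t_i)+Q+as&&\text{(by (3) and (2))}\\
&\approx Q+as&&\text{(IF2, once for each $i$)}\\
&\preccurlyeq Q&&\text{(by (2)).}
\end{aligned}
$$
In the third line IF2 is applied with $x=u_{j(i)}$, $y=t_i$ and $z=s$. Here $ax$ is a summand of $Q$, and $a(y+z)$ equals $as$ by A1-4. ∎

### 4.2. The weak preorder

Let WIF2′ be the axiom $\tau(x+y)\preccurlyeq\tau x+y$.

**Corollary 4.3.** *A1-4+WIF1+WIF2′+W1 is sound and ground-complete for BCCS modulo $\precsim$.*

*Proof.* Soundness is checked as for IF1-2. The only derivatives missing on the other side are the instances of $\tau x+\tau y$ in WIF1 and of $x+y$ in WIF2′. Both are matched by the instance of $x$.

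The axioms of $E=$ A1-4+IF1-2 are safe, and by Def. 2.1 W2 is not in $\mathcal A(E)$. So by Thms. 3.1 and 4.1 it suffices to derive WIF2, and IF1-2 with an arbitrary prefix $\alpha$.

- *WIF2.* WIF2′ gives $\tau x+\tau(x+y)\preccurlyeq\tau x+y$. Conversely, WIF2′ with $y=x$, followed by W1, gives $\tau x+y\preccurlyeq\tau x+x+y\preccurlyeq\tau x+\tau(x+y)$.
- *IF1.* By W1 and WIF1, $\alpha(x+y)\preccurlyeq\alpha(\tau x+\tau y)\approx\alpha x+\alpha y$.
- *IF2.* WIF2 gives $\tau(y+z)+y\approx\tau(y+z)$, and hence
$$\tau x+\tau(y+z)\approx\tau x+y+\tau(y+z)\approx\tau(x+y)+\tau x+\tau(y+z).$$
Prefix both ends with $\alpha$ and apply (1). ∎

### 4.3. The concrete and weak equivalence

In this subsection the language may be either BCCSP or BCCS. The argument is set up so that it also serves in Sect. 5.2.

Fix $a\in A$ and $m\ge2$, and let $A^{<m}$ be the set of words over $A$ of length less than $m$. A word $b_1\cdots b_k$ is also read as the term $b_1\cdots b_k\mathbf 0$, and a word $b_1\cdots b_kx$ as the term written in the same way. Consider the law
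$$a\gamma+\Psi\approx\Psi,\qquad\text{where}\quad\Psi=\sum_{\beta\in B}a(\gamma+\beta),$$
for two choices of a word $\gamma$ and a set of words $B$:

- **(I)** $\gamma=a^{2m}$ and $B=\{a^m\}$;
- **(II)** $\gamma=a^mx$ and $B=\{x\}\cup\{a^mb\mid b\in A\}$, provided $A$ is finite.

In both cases $B\cap A^{<m}=\emptyset$, and
$$\text{if }\gamma=w\delta\text{ with }w\in A^{<m},\text{ then $\delta$ is not a suffix of a word in }B.\tag{4}$$
Indeed, in case (I) $\delta$ has more than $m$ letters, and in case (II) it ends in $ax$.

**Lemma 4.4.** *In both cases $a\gamma+\Psi\simeq\Psi$.*

*Proof.* Under a closed substitution $\rho$, both sides have the same traces and the same derivatives, apart from the $a$-derivative $\rho(\gamma)$ on the left. This is matched by $\rho(\gamma+\beta)$ if $\mathcal T(\rho(\beta))\subseteq\mathcal T(\rho(\gamma))$. In case (I), take $\beta=a^m$. In case (II), take $\beta=a^mb$ if $\rho(x)$ has a trace $b\in A$, and $\beta=x$ otherwise. ∎

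**Lemma 4.5.** *If $t\precsim u$, then $\mathit{depth}(t)=\mathit{depth}(u)$ and $\mathcal{CT}(t)\subseteq\mathcal{CT}(u)$.*

*Proof.* For the first claim, substitute $\mathbf 0$ for all variables and compare traces.

For the second, let $t$ and $u$ first be closed. A match of a derivative without transitions has only the trace $\varepsilon$, so zero or more $\tau$-steps take it to a term without transitions. Hence $\mathcal{CT}(t)\subseteq\mathcal{CT}(u)$.

For open terms, take $N>\mathit{depth}(t)$ and put $\rho(x_i)=a^{iN}\mathbf 0$. The completed traces of $\rho(t)$ and $\rho(u)$ arise from those of $t$ and $u$ by the map $w\mapsto w$, $wx_i\mapsto wa^{iN}$, where $w\in A^{<N}$. This map is injective, since dividing the length by $N$ recovers $i$ and $|w|$. So the closed case gives the claim. ∎

**Lemma 4.6.** *Let $t\precsim u$, $\mathit{depth}(t)<m$ and $\sigma(t)\overset{a}{\Longrightarrow}s$. Then $\sigma(u)$ has an $a$-derivative $s'$ such that every $\beta\in\mathcal{CT}(s')\setminus A^{<m}$ has a suffix $\delta$ with $w\delta\in\mathcal{CT}(s)$ for some $w\in A^{<m}$.*

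*Proof.* If $\sigma(t)\overset{a}{\Longrightarrow}s$ holds by (P2), then $\sigma(u)\overset{a}{\Longrightarrow}s$, because $\mathcal{CT}(t)\subseteq\mathcal{CT}(u)$. Take $s'=s$, $\delta=\beta$ and $w=\varepsilon$.

Otherwise $t\overset{a}{\Longrightarrow}t'$ and $s=\sigma(t')$. Let $\rho$ map the variables of $t'$ to $\mathbf 0$ and all others to $a^m\mathbf 0$. The $a$-derivative $\rho(t')$ of $\rho(t)$ has depth at most $m-2$, and hence so has its match in $\rho(u)$. This match cannot arise by (P2), which would yield $a^{m-1}\mathbf 0$. So it is $\rho(u')$ for some $u\overset{a}{\Longrightarrow}u'$, and the bound on its depth forces $\mathit{var}(u')\subseteq\mathit{var}(t')$.

Take $s'=\sigma(u')$. As $\mathit{depth}(u')<m$, a completed trace $\beta\notin A^{<m}$ of $s'$ must arise by (P2). So it has a suffix $\delta\in\mathcal{CT}(\sigma(y))$ with $y\in\mathit{var}(u')$. Since $y$ occurs in $t'$, we have $wy\in\mathcal{CT}(t')$ for some $w\in A^{<m}$. Hence $w\delta\in\mathcal{CT}(s)$. ∎

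**Proposition 4.7.** *Let all terms in $E$ have depth at most $m-2$. Let $E$ be sound modulo $\simeq$ in case (I), and modulo $\precsim$ in case (II). Then $E\nvdash a\gamma+\Psi\preccurlyeq\Psi$.*

*Proof.* Call a term *marked* if it has an $a$-derivative $s$ with $\mathcal{CT}(s)\subseteq\{\gamma\}$. Then $a\gamma+\Psi$ is marked and $\Psi$ is not. Suppose that a chain of $E$-steps leads from the former to the latter. We obtain a contradiction by showing that each of its steps preserves being marked.

Consider a step from $v=C[\sigma(t)]$ to $v'=C[\sigma(u)]$, and let $s$ witness that $v$ is marked. By soundness $v'\precsim\Psi$. So by Lem. 4.5, each $a$-derivative $s'$ of $v'$ satisfies $\mathcal{CT}(s')\subseteq\{\gamma\}\cup B$. It suffices to find one with $\mathcal{CT}(s')\cap B=\emptyset$.

*The hole of $C$ lies under at most one visible prefix.* The context $C$ is built from its hole by prefixing and by adding terms. Replace each added term by a fresh variable, to obtain a context $D$. Then $v$ and $v'$ are instances of $D[t]$ and $D[u]$ under a common substitution. Moreover $D[t]\precsim D[u]$ and $\mathit{depth}(D[t])<m$. Lem. 4.6 provides an $a$-derivative $s'$ of $v'$, and by (4) it has no completed trace in $B$.

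*The hole lies under at least two visible prefixes.* Then the path from $v$ to $s$ does not reach the hole. If the hole is outside $s$, take $s'=s$. Otherwise the step takes place under a visible prefix of $s$, and turns $s$ into an $a$-derivative $s'$ of $v'$.

- In case (I), $s\simeq s'$, so $\mathcal{CT}(s')=\mathcal{CT}(s)$ by Lem. 4.5.
- In case (II), $x\notin\mathcal{CT}(s')$, since nothing changes outside that visible prefix. Also $s\precsim s'$, so $\mathit{depth}(s')=\mathit{depth}(s)\le m$ by Lem. 4.5. This excludes the words $a^mb$. ∎

**Theorem 4.8.** *Neither BCCSP nor BCCS has a finite, sound, ground-complete axiomatization modulo $\simeq$.*

*Proof.* A finite axiomatization, even one with schemes over action names, has bounded depth. If it is sound, then by Prop. 4.7 it fails to derive the closed equation (I) for large $m$. By Lem. 4.4 this equation is valid. ∎

The proof applies to any congruence that is included in $\simeq$ and satisfies the equations (I). These hold modulo 2-nested simulation equivalence [CFG15], so the extension given there to all intermediate congruences follows too.

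## 5. ω-Completeness

### 5.1. Infinite alphabet

As in [Gro90, VM01], each variable is represented by an action of its own.

**Theorem 5.1.** *If $A$ is infinite, then A1-4+IF1-2 is $\omega$-complete for BCCSP, and A1-4+WIF1+WIF2′+W1 is $\omega$-complete for BCCS.*

*Proof.* Suppose that A1-4+IF1-2 derives all closed instances of $t\preccurlyeq u$. Put $\rho(x)=a_x\mathbf 0$, where the actions $a_x$ are distinct and do not occur in $t$ or $u$. By soundness and Lem. 2.2, $\rho(t)\trianglelefteq\rho(u)$. The transition systems of $\rho(t)$ and $\rho(u)$ are those of $t$ and $u$ with each label $x$ renamed to $a_x$. Hence $t\trianglelefteq u$, and Thm. 4.1 derives $t\preccurlyeq u$.

By Thm. 3.1 and the derivations in Cor. 4.3, the second axiomatization now derives all valid open inequations. Being sound, it is $\omega$-complete. ∎

### 5.2. Finite alphabet

**Theorem 5.2.** *If $1\le|A|<\infty$, then neither BCCSP nor BCCS has a finite basis modulo $\precsim$.*

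*Proof.* By Lem. 4.4, a basis derives $a\gamma+\Psi\preccurlyeq\Psi$ in case (II) for every $m\ge 2$. By Prop. 4.7, it therefore contains terms of unbounded depth. ∎

This completes the proof of the Main Theorem.

## 6. Conclusion

The table shows where each part of the classification is proved. A plus means that a finite axiomatization exists, and a minus that none does. Each entry covers both the concrete and the weak semantics.

| | ground-complete | basis, $A$ infinite | basis, $A$ finite |
|---|---|---|---|
| preorder | + (Thm. 4.1, Cor. 4.3) | + (Thm. 5.1) | − (Thm. 5.2) |
| equivalence | − (Thm. 4.8) | − (Thm. 4.8) | − (Thm. 4.8) |

The two central arguments also show why the preorder and the equivalence differ. Completeness rests on (3), which enlarges a derivative without changing its traces. In case (I) this replaces $a^{2m}\mathbf 0$ by $a^m\mathbf 0+a^{2m}\mathbf 0$ and so removes the mark. Prop. 4.7 shows that sound equations of small depth cannot remove it.

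## References

[AFIL05] L. Aceto, W. Fokkink, A. Ingólfsdóttir and B. Luttik. Finite equational bases in process algebra: results and open questions. In *Processes, Terms and Cycles*, LNCS 3838, pp. 338–367. Springer, 2005.

[CF08] T. Chen and W. Fokkink. On the axiomatizability of impossible futures: preorder versus equivalence. In *Proc. LICS 2008*, pp. 156–165. IEEE, 2008.

[CFG09] T. Chen, W. Fokkink and R. van Glabbeek. On finite bases for weak semantics: failures versus impossible futures. In *Proc. SOFSEM 2009*, LNCS 5404. Springer, 2009. Full version: arXiv:0810.4904.

[CFG15] T. Chen, W. Fokkink and R. van Glabbeek. On the axiomatizability of impossible futures. *Logical Methods in Computer Science* 11(3:17):1–30, 2015. arXiv:1505.04985.

[Gla01] R. van Glabbeek. The linear time – branching time spectrum I. In *Handbook of Process Algebra*, pp. 3–99. Elsevier, 2001.

[Gro90] J. F. Groote. A new strategy for proving ω-completeness applied to process algebra. In *Proc. CONCUR 1990*, LNCS 458, pp. 314–331. Springer, 1990.

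[Vog92] W. Vogler. *Modular Construction and Partial Order Semantics of Petri Nets*. LNCS 625. Springer, 1992.

[VM01] M. Voorhoeve and S. Mauw. Impossible futures and determinism. *Information Processing Letters* 80(1):51–58, 2001.
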